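\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\tg{\widetilde{\mathfrak{g}}}
\def\fL{\mathfrak{L}}
\def\z{\mathfrak{z}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\fr{\mathfrak{r}}
\def\ft{\mathfrak{t}}
\def\fl{\mathfrak{l}}
\def\abel{\mathfrak{a}}
\def\Sl{\mathfrak{sl}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\pd{\partial}
\def\lam{\lambda}
\def\half{{1/2}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Lie{\operatorname{Lie}}
\def\Ker{\operatorname{Ker}}
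\def\Spec{\operatorname{Spec}}
\def\rad{\operatorname{rad}}
\def\ev{\operatorname{ev}}

\title[$\W$-algebras and towers of loop groups]{A geometric construction of classical affine $\W$-algebras and their hierarchies from towers of loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical affine $\W$-algebras of all simple Lie algebras, nilpotent elements and nonzero levels are realized as coordinate rings of double coset spaces of prounipotent groups, with the possible exception of two nilpotent orbits of $E_8$. For these two orbits the same holds after one free boson is added. The screening operators become left translations, and the right translations form an integrable Hamiltonian hierarchy. This extends a theorem of Nakatsuka, which requires a generic level and a special class of even nilpotent elements.
\end{abstract}

\maketitle

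\section{Introduction}
The phase spaces of the Drinfel'd--Sokolov hierarchies \cite{ds}, and of many of their generalizations \cite{dghm,feher}, are described by classical affine $\W$-algebras. In the language of Barakat, De Sole and Kac \cite{bdk}, the $\W$-algebra $\W^k(\g,f)$ of a complex simple Lie algebra $\g$, a nilpotent element $f$ and a level $k$ is a Poisson vertex algebra. An integrable Hamiltonian hierarchy is an infinite dimensional abelian Lie algebra of its local functionals. Following \cite{dkv13,dkv18}, De Sole, Jibladze, Kac and Valeri \cite{djkv1,djkv2} constructed Drinfel'd--Sokolov hierarchies algebraically for all $f\neq0$ outside seven orbits. These are $\widetilde A_1$ in $G_2$, $\widetilde A_2+A_1$ in $F_4$, and
\begin{equation}\label{five}
4A_1,\quad 2A_2+2A_1,\quad 2A_3,\quad A_4+A_3,\quad A_7\qquad\text{in }E_8.
\end{equation}

A geometric description is known in far fewer cases. For principal $f$, Feigin--Frenkel \cite{ff95} and Enriquez--Frenkel \cite{ef} identified the phase space with a double coset space and the flows with right translations. The homogeneous case is treated in \cite{ff99}, and Ben-Zvi--Frenkel \cite{bf} treated strongly regular elements of Heisenberg subalgebras. The closest result to ours is due to Nakatsuka \cite{nak}. Let $\g=\bigoplus_{|j|\leq d}\g_j$ be the Dynkin grading, with $f\in\g_{-1}$. His condition (F) asks that this be a $\Z$-grading, and that for some $y\in\g_d$ the element $s=f+yt^{-1}$ of the loop algebra be semisimple, with an abelian centralizer which vanishes in degree $0$. Under (F), and for generic $k$, he proved that
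$$\W^k(\g,f)\cong\C[G_+\backslash LG_+/A_+],$$
where $G_+$, $LG_+$ and $A_+$ are the positive parts of the group, of the loop group and of the centralizer of $s$. He also proved that the right translations form an integrable Hamiltonian hierarchy. Condition (F) is restrictive: in type $A$ only the principal orbit satisfies it.

The purpose of this paper is to remove (F) and the genericity of $k$. We prove the following.

\smallskip
\emph{Let $\g$ be simple, $f\in\g$ nilpotent and $k\neq0$, and suppose that $f$ is not of type $A_4+A_3$ or $A_7$ in $E_8$. Then $\W^k(\g,f)$ is the coordinate ring of a double coset space of a prounipotent group built from finitely many twisted loop groups. The screening operators act by left translations. The flows induced by right translations include $k\pd$ and form an integrable Hamiltonian hierarchy associated with $\W^k(\g,f)$. For the two excluded orbits the same is true of $\W^k(\g\oplus\C,f)$.}
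\smallskip

The proof starts from a graded Lie algebra $\fL$ and an element $s\in\fL_{-1}$. We attach to them a space $X(\fL,s)$ of connections on the formal disc, on which the group $L_+$ of the positive part acts by dressing. Our first result (Theorem \ref{descent}) is that this space is induced:
$$X(\fL,s)\cong L_+\times^{Z_+}X(\z,s),$$
where $\z$ is the centralizer of the semisimple part of $s$. Under (F) the fibre is a point. In general we choose $\fL$ and $s$ so that the fibre is the space $X(\g',f')$ of a smaller reductive Lie algebra. The $L_+$-invariant functions then form a copy of $\W^k(\g',f')$ (Corollary \ref{embedding}), so one loop group is not enough.

We therefore repeat the construction until $\g'=0$. Our second result (Theorem \ref{main2}) is the resulting isomorphism
$$\Spec\W^k(\g,f)\cong G_+\backslash L^1_+\times^{Z^1_+}L^2_+\times^{Z^2_+}\cdots\times^{Z^{r-1}_+}L^r_+/Z^r_+ .$$
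Our third result (Theorem \ref{main3}) is that the right translations on all the factors are generated by commuting local functionals of $\W^k(\g,f)$.

This applies to every orbit outside \eqref{five}. For the orbits \eqref{five} the same construction necessarily produces an extra $\beta\gamma$-system (Proposition \ref{existence}). Our last result (Theorem \ref{main4}) removes it by passing to a subgroup of codimension one. This step needs an isotropic vector in a toral subalgebra centralizing the $\Sl_2$-triple. For $A_4+A_3$ and $A_7$ the free boson supplies such a vector, and we do not know whether the boson can be dispensed with. Throughout, we consider one Hamiltonian structure only.

Several ingredients are borrowed. Lemma \ref{gauge} and the recipe for the Hamiltonians of the first factor are those of \cite{ds}, in the form used in \cite{dkv13,djkv1}. For most orbits the element $s$ is provided by \cite{ekv,djkv1,djkv2}. Twisted loop algebras appear in this context in \cite{ds,feher}. Dressing actions are classical \cite{sts}, and descent along a chain of subalgebras is the idea behind Gelfand--Tsetlin systems \cite{gs}.

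\section{Poisson vertex algebras and connections}
\subsection{Poisson vertex algebras}
We follow \cite{bdk}. For a Poisson vertex algebra $V$, let $\int:V\to\Lie(V)=V/\pd V$ be the projection onto the local functionals. The derivation $\eta_h=\{h_\lam-\}|_{\lam=0}$ commutes with $\pd$ and depends only on $\int h$. The bracket of $\Lie(V)$ is $[\int h,\int h']=\int\eta_hh'$, and $\eta$ is a representation of $\Lie(V)$. If $V$ is the algebra of differential polynomials in variables $u_i$, then
\begin{equation}\label{master}
\eta_h(v)=\sum_i\{u_i{}_{\pd}\,v\}_{\to}\frac{\delta h}{\delta u_i}.
\end{equation}
For a Lie algebra $\fl$ with an invariant form, $V^k(\fl)$ is generated by $\fl$ with $\{u_\lam v\}=[u,v]+k(u|v)\lam$. For a symplectic space $(S,\omega)$, the $\beta\gamma$-system $F(S)$ is generated by $S$ with $\{u_\lam v\}=-\omega(u,v)$. We fix $k\neq0$.

\subsection{Graded pairs}
A \emph{graded pair} $(\fL,s)$ consists of a $\frac12\Z$-graded Lie algebra
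$$\fL=\fL_-\oplus\fL_+,\qquad \fL_-=\bigoplus_{j\leq0}\fL_j,\qquad \fL_+=\prod_{j>0}\fL_j,\qquad \dim\fL_j<\infty,$$
with a nondegenerate symmetric invariant form of degree $0$, and of an element $s\in\fL_{-1}$. We write $u=u_-+u_+$ accordingly, and $L_+$ for the prounipotent group of $\fL_+$. Tensor products are completed in the positive direction. Put
$$\omega(u,v)=(s|[u,v])\quad(u,v\in\fL_\half),\qquad \m=\fL_0\oplus[s,\fL_\half],$$
$$V(\fL,s)=V^k(\fL_0)\otimes F(\fL_\half/\rad\omega),\qquad X(\fL,s)=\Spec V(\fL,s).$$

For a differential algebra $\cA$, let $\cC(\cA)=\cC_\fL(\cA)$ be the set of connections
$$\nabla=k\pd+s+q,\qquad q\in(\m\oplus\fL_+)\otimes\cA,$$
and let $\cM(\cA)$ be the subset where $q\in\m\otimes\cA$. The group $L_+(\cA)$ acts on $\cC(\cA)$ by
$$g\cdot\nabla=k\pd+\Ad(g)(s+q)-k(\pd g)g^{-1}.$$
The generating space of $V(\fL,s)$ is dual to $\m$. So the rule $v\mapsto(v|q)$ identifies $\cM(\cA)$ with the set of differential homomorphisms $V(\fL,s)\to\cA$. For a commutative algebra $R$, the set of $R$-points of $X(\fL,s)$ is $\cM(R[[z]])$, where $\pd=d/dz$.

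A \emph{density} is a differential polynomial $h$ in the coordinates of $q$. Densities are graded by \emph{weight}: the coordinates of $q_j$ have weight $j+1$, and $\pd$ has weight $1$. We call $h$ \emph{strictly invariant} if $h(g\cdot\nabla)=h(\nabla)$ for all $\cA$, $g$ and $\nabla$, and \emph{invariant} if this holds modulo $\pd\cA$. The restriction of $h$ to $\cM$ is an element of $V(\fL,s)$, again denoted by $h$. The variational derivative $\delta h(\nabla)\in\fL\otimes\cA$ is characterized by
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int h(\nabla+\varepsilon\xi)=\int(\delta h(\nabla)|\xi),$$
for $\xi\in\m\oplus\fL_+$ with coefficients in any differential extension of $\cA$. It is defined modulo the $L_+$-stable subspace $\rad\omega\oplus\fL_{\geq1}$.

\begin{lemma}\label{flow}
Let $h$ be invariant and $B=\delta h(\nabla)$. Then $\delta h(g\cdot\nabla)=\Ad(g)B$ and $[\nabla,B]\in\fL_{\geq0}\otimes\cA$. For the universal element $\nabla\in\cM(V(\fL,s))$ we have $\eta_h\nabla=[\nabla,B_-]$.
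\end{lemma}
\begin{proof}
The first claim follows by differentiating $\int h(g\cdot(\nabla+\varepsilon\xi))=\int h(\nabla+\varepsilon\xi)$. Invariance under $e^{\varepsilon u}$ gives $\int([\nabla,B]|u)=0$ for all $u\in\fL_+$, which is the second claim. By \eqref{master},
$$\eta_hq_0=k\pd B_0+[q_0,B_0],\qquad \eta_hq_{-\half}=-[s,B_\half].$$
The element $[\nabla,B_-]$ lies in $\fL_-$, and its component of degree $0$ is the first expression. By the second claim its negative part is that of $-[\nabla,B_+]$, which is the second expression.
\end{proof}
The same proof applies if $h$ also depends on a differential indeterminate $\phi$ which is central for the $\lam$-bracket. Note that $\eta_{\phi h}=\{h_\pd-\}_\to\phi$.

\subsection{Classical affine $\W$-algebras}
Let $\g$ be reductive with a nondegenerate symmetric invariant form, and let $\{e,2x,f\}$ be an $\Sl_2$-triple or zero. With the grading by $\ad x$, $(\g,f)$ is a graded pair, whose group we denote by $G_+$. The largest degree $d$ is the \emph{depth} of $f$. The algebra $\W^k(\g,f)$ consists of the strictly invariant densities. Its bracket is defined by letting $\{w_\pd w'\}_\to\phi$ be the derivative of $w'$ along $[\nabla,\delta(\phi w)]$. We use two standard facts \cite[\S3]{dkv13}.
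\begin{enumerate}
\item[(W1)] The action map $G_+(\cA)\times(k\pd+f+\g^e\otimes\cA)\to\cC_\g(\cA)$ is bijective. Its inverse is given by homogeneous densities, and those for the second component freely generate the differential algebra $\W^k(\g,f)$.
\item[(W2)] There is an element $\mathsf L\in\W^k(\g,f)$ with $\{\mathsf L_\lam w\}=(\pd+\Delta\lam)w+O(\lam^2)$ for all $w$ of weight $\Delta$.
\end{enumerate}
The statement (W2) also holds for $F(S)$, with generators of weight $\frac12$, and hence for tensor products.

\section{Screening operators and the dressing action}
\subsection{The dressing action}
\begin{lemma}\label{ode}
For $\nabla\in\cC(R[[z]])$ and $g_0\in L_+(R)$, there is a unique $g\in L_+(R[[z]])$ with $g(0)=g_0$ and $g\cdot\nabla\in\cM(R[[z]])$.
\end{lemma}
\begin{proof}
The condition $g\cdot\nabla\in\cM$ reads
\begin{equation}\label{dress}
k(\pd g)g^{-1}=(\Ad(g)(s+q))_+.
\end{equation}
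For $g=e^u$ we have $(\pd g)g^{-1}=\frac{e^{\ad u}-1}{\ad u}\pd u$, and this operator is invertible. Thus \eqref{dress} expresses each coordinate of $\pd u$ as a polynomial in finitely many coordinates of $u$ and $q$. This determines the Taylor coefficients of $u$ recursively.
\end{proof}
For $\nabla\in\cM(R[[z]])$ put $g_0*\nabla=g\cdot\nabla$. By uniqueness this is an action of $L_+$ on $X(\fL,s)$. Linearizing \eqref{dress}, we find that $u\in\fL_+$ acts on $V(\fL,s)$ by the derivation $Q_u$ with
$$Q_u(v)=(v|[u,s+q]),\qquad [Q_u,\pd]=\frac1kQ_{[u,s+q]_+}.$$
Here $v$ is a generator, and $Q$ is extended linearly over $V(\fL,s)$ in its index. For $(\g,f)$ and the root vectors generating $\g_+$, these are the screening operators of \cite{nak}, which are classical limits of those of \cite{gen}. Our sign in $F(S)$ accounts for a factor $\sqrt{-1}$ in degree $\frac12$.

\begin{proposition}\label{screening}
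Restriction to $\cM$ identifies the strictly invariant densities with $V(\fL,s)^{L_+}$. In particular, for every $k\neq0$,
$$\W^k(\g,f)\cong\bigl(V^k(\g_0)\otimes F(\g_\half)\bigr)^{G_+}$$
as Poisson vertex algebras. Moreover, $X(\g,f)\cong G_+\times\Spec\W^k(\g,f)$ equivariantly.
\end{proposition}
\begin{proof}
Strict invariance may be tested on the algebras $R[[z]]$, because Taylor expansion embeds any $\cA$ in $\cA[[z]]$. By Lemma \ref{ode}, $\cM(R[[z]])$ is the quotient of $\cC(R[[z]])$ by the kernel of $L_+(R[[z]])\to L_+(R)$, functorially in $R$. This proves the first claim and, with (W1), the last one. Restriction preserves the $\lam$-bracket by Lemma \ref{flow} applied to $\phi w$, since a strictly invariant density has zero derivative along $[\nabla,B_+]$.
\end{proof}
This restriction is the generalized Miura map of \cite{dkv16}.

\subsection{Descent}
Let $\z\subset\fL$ be a closed graded subalgebra containing $s$, such that $\fL=\z\oplus\z^\perp$ and $\ad s$ is bijective on $\z^\perp$. Then $(\z,s)$ is a graded pair, with group $Z_+$. The multiplication $\exp(\z^\perp_+)\times Z_+\to L_+$ is an isomorphism of schemes.

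\begin{lemma}[cf.\ \cite{ds,djkv1}]\label{gauge}
Every $\nabla\in\cC_\fL(\cA)$ is uniquely of the form $e^u\cdot\nabla'$ with $u\in\z^\perp_+\otimes\cA$ and $\nabla'=k\pd+s+q'\in\cC_\z(\cA)$. The coordinates of $u_j$ and $q'_j$ are densities of weights $j$ and $j+1$.
\end{lemma}
\begin{proof}
In degree $j\geq-\frac12$ the equation is $[u_{j+1},s]+q'_j=q_j+\cdots$, where the dots are a differential polynomial of weight $j+1$ in components of $u$ and $q'$ of lower degree. It has a unique solution because $\fL_j=[\z^\perp_{j+1},s]\oplus\z_j$. For $j=-\frac12$ there are no dots, so $q'_{-\half}\in[s,\z_\half]$.
\end{proof}

\begin{theorem}\label{descent}
The map $\Theta:L_+\times X(\z,s)\to X(\fL,s)$, $(g,\nabla')\mapsto g*\nabla'$, induces isomorphisms
$$\exp(\z_+^\perp)\times X(\z,s)\cong L_+\times^{Z_+}X(\z,s)\cong X(\fL,s).$$
Extend $\pd$ from $V(\z,s)$ to $\C[L_+]\otimes V(\z,s)$ by \eqref{dress}. Then $\Theta^*$ is the differential homomorphism given by the connection $g\cdot\nabla'$.
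\end{theorem}
\begin{proof}
We work with $R$-points. By Lemma \ref{gauge}, and Lemma \ref{ode} for $\z$, every connection is gauge equivalent to an element of $\cM_\z(R[[z]])$. So $\Theta$ is surjective. Suppose $g\cdot\nabla'_1=\nabla'_2$ with $\nabla'_i\in\cM_\z(R[[z]])$, and write $g=e^u\zeta$ with $u\in\z^\perp_+$ and $\zeta\in Z_+$. The uniqueness in Lemma \ref{gauge} gives $u=0$. Hence the fibres of $\Theta$ are the $Z_+(R)$-orbits. For the last claim, \eqref{dress} says that $g\cdot\nabla'$ lies in $\cM$, and the Taylor expansion of this connection is $g*\nabla'$.
\end{proof}

\section{Geometric realization of $\W^k(\g,f)$}
\subsection{Loop data}
Suppose first that $\g$ is simple or one dimensional. Let $\tg$ be a simple Lie algebra with an automorphism $\theta$ of finite order $m$ such that $\tg^\theta=\g$. Extend the form of $\g$ to $\tg$, and let $\tg^{(n)}$ be the $e^{2\pi\sqrt{-1}n/m}$-eigenspace of $\theta$. Given $D\in\frac12\Z_{>0}$, let $\fL$ be the completion of $\bigoplus_{n\in\Z}\tg^{(n)}t^n$, with
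$$\deg(at^n)=j+nD\quad\text{if }[x,a]=ja,\qquad (at^n|bt^{n'})=(a|b)\delta_{n+n',0}.$$
A \emph{loop datum} for $(\g,f)$ consists of such a triple $(\tg,\theta,D)$, an element $y\in\tg^{(-1)}$ and a decomposition $f=f_1+f_2$ in $\g_{-1}$, subject to the following conditions.
\begin{enumerate}
\item[(L1)] $\tg^{(n)}t^n\subset\fL_+$ for all $n>0$.
\item[(L2)] $yt^{-1}\in\fL_{-1}$ and $[\g,y]\neq0$.
\item[(L3)] $f_1+y$ is semisimple, and $f_2$ commutes with $f_1$ and $y$.
\end{enumerate}
For a nonzero reductive $\g$, a loop datum is an orthogonal decomposition into ideals $\g=\mathfrak i\oplus\fr$, with $\mathfrak i$ simple or one dimensional, together with a loop datum for $\mathfrak i$. In that case we add $\fr$ to $\fL$, and the $\fr$-component of $f$ to $f_2$. We always put
$$\sigma=f_1+yt^{-1},\qquad s=\sigma+f_2,\qquad \z=\Ker(\ad\sigma)\subset\fL,$$
and let $\abel$ be the part of the centre of $\z$ of negative degree.

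\begin{lemma}\label{structure}
A loop datum has the following properties.
\begin{enumerate}
\item $\fL=\z\oplus\z^\perp$, and $\ad s$ is bijective on $\z^\perp$.
\item The element $f'=f_2$ belongs to a triple $\{e_2,2x_2,f_2\}\subset\g\cap\z$ with $e_2\in\g_1$ and $x_2\in\g_0$. Let $\g'$ be the centralizer of $f_1$, $y$ and $x-x_2$ in $\g$. It is a proper reductive subalgebra with nondegenerate form, graded by $\ad x_2$. There is a $\g'$-stable ideal $\n$ of $\z_+$, orthogonal to $\g'$, such that
$$\z_0=\g'_0,\qquad \z_+=\g'_+\ltimes\n,\qquad [s,\z_\half]=\g'_{-\half}.$$
\item Every ideal of type $E_8$ in $\g'$ lies in $\fr$.
\item The space $\abel$ is infinite dimensional and contains $\sigma$. For $0\neq a\in\abel$, the endomorphism $u\mapsto[u,a]_+$ of $\z^\perp_+$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\fr=0$, since $\fr$ is a direct summand of $\z$ and of $\g'$.

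(1) Setting $t=1$ maps each $\fL_j$ bijectively onto the $j$-th component of a grading of $\tg$ by $\frac12\Z/mD\Z$. It maps $\z_j$ onto the $j$-th component of the centralizer $\widetilde\z$ of $f_1+y$, which is a proper Levi subalgebra. The claim follows because $(f_1+y)+f_2$ is a Jordan decomposition.

(2) By (L1) and duality, $\fL_0=\g_0$. The graded Jacobson--Morozov theorem in $\widetilde\z$ gives a triple with $e_2\in\z_1$ and $x_2\in\z_0$; we take the zero triple if $f_2=0$. For $n\neq0$ the coefficient of $t^n$ in $e_2$ commutes with $f_2$ and has $x_2$-weight $1$, so it vanishes. Thus the triple lies in $\g$ and commutes with $f_1$, $y$ and $x_1=x-x_2$. Project the identity $2x=[e,f_1]+[e,f_2]$ onto the invariants of this triple. We get $2x_1=[e_1,f_1]$, where $e_1\in\g_1$ is the projection of $e$. Hence $e_1,2x_1,f_1$ satisfy the relations of $\Sl_2$.

Grade $\fL$ a second time, using $x_1$ in place of $x$. The element $\sigma$ is again homogeneous. Let $\z^p$ be the components of $\z$ in the second grading.

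Let $v\in\z^p$ with $p>0$ be homogeneous for both gradings, and let $at^n$ be its nonzero term with the largest $n$. Then $[f_1,a]=0$, so $a$ has nonpositive $x_1$-weight, and therefore $n>0$. By (L1), $v\in\fL_+$. By duality, $\z^p\subset\fL_{<0}$ for $p<0$.

Next, for $n>0$, the part of $\tg^{(n)}t^n$ of second degree $0$ is a module over $\{e_2,2x_2,f_2\}$. All its $x_2$-weights are positive by (L1), so it is zero. The same holds for $n<0$. Hence $\z^0\subset\g$, that is, $\z^0=\g'$. The form is nondegenerate on $\z^0$, and $\g'\neq\g$ by (L2). As in (1), $\z^0$ is the fixed subalgebra of a finite order automorphism of $\widetilde\z$, so it is reductive. The remaining claims hold with $\n=\prod_{p>0}\z^p$. In particular $[s,\n_\half]\subset\n\cap\fL_{-\half}=0$.

(3) For a finite order automorphism of a simple Lie algebra of type $X_N$, the Dynkin diagram of the fixed subalgebra is a proper subdiagram of an affine diagram $X_N^{(r)}$ \cite[\S8.6]{kac}. A component $E_8$ can therefore occur only if $X_N=E_8$. But a proper Levi subalgebra of a simple Lie algebra has no ideal of type $E_8$.

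(4) We have $\sigma t^{-mj}\in\abel$ for all $j\geq0$. If the endomorphism vanishes, then $a$ commutes with $\z^\perp$ in large degrees. By $t^m$-linearity it commutes with all of $\z^\perp$. So $a$ is central in $\fL$, and $a=0$.
\end{proof}

Let $\pi:Z_+\to G'_+$ be the quotient by $\exp\n$. We also write $\pi:\cC_\z\to\cC_{\g'}$ for the equivariant map which deletes $\sigma$ and the $\n$-component. By (2), it identifies $X(\z,s)$ with $X(\g',f')$, and $Z_+$ acts on this space through $\pi$.

By (L1), $\p=\fL_-\oplus\g_+$ is the subalgebra of elements without positive powers of $t$. Let $\ev:\p\to\g$ be the constant term, a Lie algebra homomorphism with $\ev(s)=f$. Let $S$ be the $\omega$-orthogonal complement of $\g_\half$ in $\fL_\half$, and put $\bar S=S/\rad\omega$. We call the loop datum \emph{exact} if $\bar S=0$.

\begin{lemma}\label{split}
We have $V(\fL,s)=V(\g,f)\otimes F(\bar S)$. The subgroup $G_+\subset L_+$ acts by dressing on the first factor and trivially on the second. Hence $V(\fL,s)^{G_+}=\W^k(\g,f)\otimes F(\bar S)$.
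\end{lemma}
\begin{proof}
The first claim holds because $\omega$ is nondegenerate on $\g_\half$. Let $\cC^\p\subset\cC_\fL$ consist of the connections with $q\in\m\oplus\g_+$. It is stable under $G_+(\cA)$, and $\ev:\cC^\p\to\cC_\g$ is equivariant. A connection in $\cC^\p$ lies in $\cM_\fL$ exactly when its image lies in $\cM_\g$. So $\ev$ intertwines the dressing actions. For $v\in S$ and $u\in\g_+\otimes\cA$, the action of $e^u$ changes $(v|q)$ by $\omega(v,u_\half)=0$.
\end{proof}
If the datum is exact, then $\ev:\cC^\p\to\cC_\g$ is bijective.

We use the following results of \cite[Theorem 1.1]{ekv}, \cite[\S2]{djkv1} and \cite[Theorem 1.1]{djkv2}, for $\g$ simple and $f\neq0$.
\begin{enumerate}
\item[(E1)] If $d\in\Z$, then (L3) holds for some $0\neq y\in\g_d$ and some $f_1,f_2$. If $d\notin\Z$, then $f+y$ is nilpotent for every $y\in\g_d$.
\item[(E2)] Let $d\notin\Z$. There exist $f_1,f_2$ and $0\neq y\in\g_{d-\half}$ satisfying (L3), with the centralizer of $y$ in $\g_\half$ coisotropic, if and only if $f$ is not in one of the seven orbits listed in Section 1.
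\end{enumerate}

\begin{proposition}\label{existence}
Let $\g$ be simple or one dimensional. Then $(\g,f)$ has an exact loop datum if and only if $f$ is not in one of the orbits \eqref{five}.
\end{proposition}
\begin{proof}
If $\dim\g=1$, take $\tg=\Sl_2$ with the involution fixing the diagonal matrices, $D=1$, and $y$ the sum of the two root vectors. If $\g$ is simple and $d\in\Z$, take $\tg=\g$ and $D=d+1$. Here $y$ is given by (E1) if $f\neq0$, and is regular semisimple if $f=0$. In these cases $\fL_\half=\g_\half$.

Let $d\notin\Z$. Take $\tg=\g$, $D=d+\frac12$ and $y\in\g_{d-\half}$. Then (L1) holds and $\fL_\half=\g_\half\oplus\g_{-d}t$, where the second summand is isotropic. Define $\varphi_y:\g_{-d}\to\g_\half$ by $\omega(\varphi_yv,u)=(y|[v,u])$ for $u\in\g_\half$. Then $S=\{vt-\varphi_yv\}$, and $\omega|_S$ corresponds to the form
\begin{equation}\label{residual}
(v,v')\mapsto-\omega(\varphi_yv,\varphi_yv')\qquad\text{on }\g_{-d}.
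\end{equation}
The orthogonal complement of the image of $\varphi_y$ is the centralizer of $y$ in $\g_\half$. So $\bar S=0$ exactly when this centralizer is coisotropic, and (E2) settles all but the seven orbits.

For $\widetilde A_1$ in $G_2$, respectively $\widetilde A_2+A_1$ in $F_4$, let $\theta$ be the diagram automorphism of order $3$ of $\tg=D_4$, respectively of order $2$ of $\tg=E_6$. Put $D=2$, respectively $D=3$. In Bourbaki's numbering, the nodes $\{1,3,4\}$, respectively $\{1,3,5,6\}$, generate $m$ copies of $\Sl_D$, which $\theta$ permutes cyclically. Let $f_1$ be the sum of the negative Chevalley generators at these nodes. Let $f_2$ be zero, respectively the negative generator at node $2$. Let $y\in\tg^{(-1)}$ be a nonzero combination of the highest root vectors of the $m$ copies. In each copy, $f_1+y$ is a cyclic permutation matrix with nonzero weights, so (L2) and (L3) hold. The $\g$-modules $\tg^{(\pm1)}$ have the highest short root as highest weight. The weighted Dynkin diagrams show that their largest $x$-weight is $D-1$, and that $d=D-\frac12$. Thus $\tg^{(n)}t^n\subset\fL_{\geq1}$ for $n>0$, and the datum is exact.

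Finally let $f$ be in \eqref{five}, so that $d\notin\Z$. For any loop datum, $\tg=\g$ by the fact used in Lemma \ref{structure}(3). Conditions (L1) and (L2) give $d<D\leq d+1$. The value $D=d+1$ is excluded by (E1), and a datum with $D=d+\frac12$ is not exact by (E2).
\end{proof}

\subsection{Double coset space}
A \emph{tower} for $(\g,f)$ is a sequence of loop data for pairs $(\g^i,f^i)$, $1\leq i\leq r$, exact for $i\geq2$, such that
$$(\g^1,f^1)=(\g,f),\qquad (\g^{i+1},f^{i+1})=((\g^i)',(f^i)'),\qquad \g^{r+1}=0.$$
By Lemma \ref{structure}(2),(3) and Proposition \ref{existence}, every loop datum of a simple Lie algebra is the first step of a tower. We denote the objects of the $i$-th step by $\fL^i,s_i,\sigma_i,\z^i,\abel^i$, and $\bar S$ refers to the first step. Put
$$U=\prod_{i=1}^rL^i_+,\qquad Z=\prod_{i=1}^rZ^i_+,\qquad \abel_-=\bigoplus_{i=1}^r\abel^i,\qquad \boldsymbol\sigma=(\sigma_1,\dots,\sigma_r)\in\abel_-.$$
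An element $(\gamma,\zeta_1,\dots,\zeta_r)$ of $G_+\times Z$ acts on $U$ by
$$g_1\mapsto\gamma g_1\zeta_1^{-1},\qquad g_i\mapsto\pi(\zeta_{i-1})g_i\zeta_i^{-1}\quad(i\geq2).$$
Replace $g_i$ by $g_i^{-1}$ for even $i$. Then $K=G_+\times Z^2_+\times Z^4_+\times\cdots$ acts by left multiplication and $K'=Z^1_+\times Z^3_+\times\cdots$ by right multiplication, through closed embeddings in $U$. Thus the orbit space is a double coset space $K\backslash U/K'$. We keep the original coordinates $g_i$ in what follows.

For $a=(a_i)\in\abel_-$, define a derivation $a^R$ of $\C[U]$ and elements $b_i(a)\in\fL^i_-\otimes\C[U]$ by descending recursion, starting from $b_{r+1}(a)=0$:
\begin{equation}\label{right}
c_i(a)=\Ad(g_i)\bigl(a_i+\ev b_{i+1}(a)\bigr),\quad (a^Rg_i)g_i^{-1}=c_i(a)_+,\quad b_i(a)=c_i(a)_-.
\end{equation}
For $r=1$ this is the right translation on the big cell of $L_-\backslash L$ used in \cite{nak}. In general, a right translation of one factor leaves a remainder in $\fL^i_-$, whose constant term translates the preceding factor.

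\begin{lemma}\label{curvature}
For $a,a'\in\abel_-$ we have $[a^R,a'^R]=0$ and
$$a^Rb_i(a')-a'^Rb_i(a)+[b_i(a),b_i(a')]=0.$$
\end{lemma}
\begin{proof}
Assume the identity for $i+1$. Since $a_i$ and $a'_i$ are constant and commute with $\g^{i+1}$, the elements $a_i+\ev b_{i+1}(a)$ and $a'_i+\ev b_{i+1}(a')$ satisfy it as well. For $c=c_i(a)$ and $c'=c_i(a')$ we obtain
$$a^Rc'-a'^Rc=[c_+,c']+[c,c'_+]-[c,c']=[c_+,c'_+]-[c_-,c'_-].$$
The component in $\fL^i_-$ is the identity for $i$. The component in $\fL^i_+$ says that $[a^R,a'^R]g_i=0$.
\end{proof}

Make $\C[U]$ a differential algebra by $k\pd=\boldsymbol\sigma^R$, and put $\nabla_i=k\pd+b_i(\boldsymbol\sigma)$. Then \eqref{right} says that
\begin{equation}\label{chain}
\nabla_i=g_i\cdot(\sigma_i+\ev\nabla_{i+1})\in\cM_{\fL^i}(\C[U]).
\end{equation}
Let $\Psi:V(\fL^1,s_1)\to\C[U]$ be the differential homomorphism given by $\nabla_1$.

\begin{theorem}\label{main2}
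For every tower and every $k\neq0$, $\Psi$ is an isomorphism onto $\C[U]^Z$. It intertwines the dressing action of $L^1_+$ with left multiplication on the first factor, and restricts to an isomorphism of differential algebras
$$\W^k(\g,f)\otimes F(\bar S)\cong\C[K\backslash U/K'].$$
The $R$-points of the spectrum of this algebra are the double cosets in $U(R)$. If $\g$ is simple and $f$ is not in \eqref{five}, the tower can be chosen with $F(\bar S)=\C$.
\end{theorem}
\begin{proof}
By Theorem \ref{descent} and Lemma \ref{structure}, $X(\fL^i,s_i)\cong L^i_+\times^{Z^i_+}X(\g^{i+1},f^{i+1})$. For $i=r$ the fibre is a point. For $i<r$ it is $X(\fL^{i+1},s_{i+1})$, equivariantly for $G^{i+1}_+$, by exactness and Lemma \ref{split}. Descending induction on $i$ gives isomorphisms
\begin{equation}\label{chart}
\prod_{i=1}^r\exp\bigl((\z^i)^\perp_+\bigr)\cong U/Z\cong X(\fL^1,s_1),
\end{equation}
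of which the second is $L^1_+$-equivariant. By \eqref{chain} and the last claim of Theorem \ref{descent}, the induced map on functions is $\Psi$. Now divide by $G_+$, using Lemma \ref{split} and Proposition \ref{screening}. The last claim is Proposition \ref{existence}.
\end{proof}

\begin{ex}
(1) Under the condition (F) we have $\z_0=0$, so $\g'=0$ and $r=1$. We recover the isomorphism of \cite{nak}, now at every nonzero level.

(2) Let $\g=\Sl_N$, and let $f$ have Jordan blocks $p_1\geq p_2\geq\cdots$ with $p_1\geq2$. Take for $f_1$ the first block, for $y$ the highest root vector of the corresponding $\Sl_{p_1}$, and $D=p_1$. Then $\g'\cong\mathfrak{gl}_{N-p_1}$, and $f'$ has blocks $p_2,p_3,\dots$.
\end{ex}

\section{Right translations as an integrable Hamiltonian hierarchy}
\subsection{Construction of Hamiltonians}
Fix a loop datum, an element $a\in\abel$, and an invariant density $h'$ for $(\g',f')$. Using Lemma \ref{gauge}, define a density $h=\operatorname{Ind}(a,h')$ for $(\fL,s)$ by
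$$h(e^u\cdot\nabla')=(a|q')+h'(\pi\nabla').$$

\begin{lemma}\label{induce}
The density $h$ is invariant. For $g\in L_+(\cA)$ and $\nabla'\in\cC_\z(\cA)$,
$$\delta h(g\cdot\nabla')=\Ad(g)\bigl(a+\delta h'(\pi\nabla')\bigr).$$
\end{lemma}
\begin{proof}
Since $a$ is central in $\z$, an element $\zeta\in Z_+(\cA)$ changes $(a|q')$ by $-k\pd(a|\log\zeta)$. So the restriction of $h$ to $\cC_\z$ is invariant. Writing $ge^u=e^{\tilde u}\zeta$ with $\tilde u\in\z^\perp_+\otimes\cA$, we see that $h$ is invariant.

By Lemma \ref{flow} we may assume $g=1$. Varying $\nabla'$ inside $\cC_\z$ shows that the $\z$-component of $\delta h(\nabla')$ is $a+\delta h'(\pi\nabla')$. Its $\z^\perp$-component $B$ satisfies $[\nabla',B]\in\fL_{\geq0}\otimes\cA$. If $B_j$ is the lowest nonzero term of $B$, then $[s,B_j]\neq0$, and so $j\geq1$. Hence $B$ may be omitted.
\end{proof}

\begin{cor}\label{embedding}
The map $w\mapsto\hat w=\operatorname{Ind}(0,w)$ is an isomorphism of Poisson vertex algebras $\W^k(\g',f')\cong V(\fL,s)^{L_+}$. In particular, $L_+$ acts transitively on $X(\fL,s)$ if and only if $\g'=0$.
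\end{cor}
\begin{proof}
The map is bijective by Theorem \ref{descent} and Proposition \ref{screening}. By Lemma \ref{flow}, $\{\hat w_\pd\hat w'\}_\to\phi$ is the derivative of $\hat w'$ along $[\nabla,\delta(\phi\hat w)]$. By strict invariance and Lemma \ref{induce}, this is the derivative of $w'$ at $\pi\nabla'$ along $[\pi\nabla',\delta(\phi w)]$. So the map preserves the $\lam$-bracket.
\end{proof}

\subsection{Integrable Hamiltonian hierarchy}
Fix a tower, and identify $V=V(\fL^1,s_1)$ with $\C[U]^Z$.

\begin{theorem}\label{main3}
There is a linear map $\abel_-\to\W^k(\g,f)\otimes F(\bar S)$, $a\mapsto H_a$, such that $\eta_{H_a}=a^R$ on $V$. The functionals $\int H_a$ commute, and $a\mapsto\int H_a$ is injective. Hence they form an integrable Hamiltonian hierarchy $\mathcal H^k(\g,f)$, one of whose flows is $k\pd$. If the first step is exact, this hierarchy is associated with $\W^k(\g,f)$ itself.
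\end{theorem}
\begin{proof}
For $i\geq2$, an invariant density $h$ for $(\fL^i,s_i)$ restricts to an invariant density $\bar h$ on $\cC^\p\cong\cC_{\g^i}$. Varying $\nabla\in\cC^\p$ in the directions $\g^i_{\geq0}$ gives
$$\delta\bar h(\ev\nabla)_-=\ev\bigl(\delta h(\nabla)_-\bigr).$$
Define $\bar h_{r+1}=0$ and $h_i=\operatorname{Ind}(a_i,\bar h_{i+1})$. By \eqref{chain} and Lemma \ref{induce}, the elements $\delta h_i(\nabla_i)_-$ satisfy the recursion \eqref{right}, so they equal $b_i(a)$. Lemma \ref{flow}, and Lemma \ref{curvature} with $a'=\boldsymbol\sigma$, now give
$$\eta_{h_1}\nabla_1=[\nabla_1,b_1(a)]=a^R\nabla_1.$$
Both derivations commute with $\pd$, so $\eta_{h_1}=a^R$ on $V$.

For $\nabla\in\cC^\p(\cA)$ in the first step, let $\gamma\in G_+(\cA)$ be the unique element which moves $\ev\nabla$ into the slice of (W1). Put $H_a(\nabla)=h_1(\gamma\cdot\nabla)$. This is strictly invariant under $G_+$, so its restriction to $\cM$ lies in $V^{G_+}=\W^k(\g,f)\otimes F(\bar S)$. It is congruent to $h_1$ modulo $\pd V$, so $\eta_{H_a}=a^R$. If $a$ has degree $-j$, then $H_a$ has weight $j+1$.

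Let $a$ and $a'$ have degrees $-j$ and $-j'$. The element $w=\eta_{H_a}H_{a'}\in V^{G_+}$ has weight $\Delta=j+j'+1>1$, and $\eta_w=[a^R,a'^R]=0$. By (W2) and skew-symmetry,
$$0=\eta_w\mathsf L=(\Delta-1)\pd w+\pd^2w_1$$
for some $w_1\in V^{G_+}$. The kernel of $\pd$ is $\C$, so $w\in\pd V^{G_+}$ by homogeneity. Thus the functionals commute.

Finally let $a\neq0$, and let $i$ be the largest index with $a_i\neq0$. By \eqref{right}, $a^R$ vanishes at the origin of the chart \eqref{chart}. The $i$-th component of its linear part there is $u\mapsto[u,a_i]_+$ on $(\z^i)^\perp_+$. This is nonzero by Lemma \ref{structure}(4), so $\int H_a\neq0$.
\end{proof}

\section{The five remaining orbits of $E_8$}
\subsection{A tower with a torus symmetry}
Let $f$ be in \eqref{five}, and put $n=d+\frac12$. The tables of nilpotent orbits \cite[\S13.1]{carter} give the following data.
$$\begin{array}{c|ccccc}
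f&4A_1&2A_2+2A_1&2A_3&A_4+A_3&A_7\\ \hline
n&2&3&4&5&8\\
l&4&2&2&1&1
\end{array}$$
Here $\dim\g_d=2l$, and the centralizer of the $\Sl_2$-triple in $E_8$ is $\mathfrak{sp}_{2l}$. In this section $\g=E_8$ if $l\geq2$, and $\g=E_8\oplus\C$ if $l=1$.

The element $f$ is principal in a Levi subalgebra $\fl\subset\g$, which has $l$ simple factors $\Sl_n$. We choose the triple inside $\fl$. The centre $\ft$ of $\fl$ has dimension at least $2$, and $\ft\cap E_8$ is a Cartan subalgebra of $\mathfrak{sp}_{2l}$.

\begin{lemma}\label{torus}
There are a tower for $(\g,f)$ and a vector $\nu\in\ft$ with $(\nu|\nu)=0$ having the following properties. The space $\bar S$ has dimension $2$, and $\nu$ acts on it with eigenvalues $\pm1$. The algebra $\g^{r-1}$ is a plane $\ft_0$ with $\nu\in\ft_0\subset\ft$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_l$ be the highest root vectors of the factors $\Sl_n$, and let $y=\sum c_iy_i\neq0$. Let $f_1$ be the component of $f$ in the factors with $c_i\neq0$. With $\tg=E_8$ and $D=n$ this is a loop datum.

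The grading of $\fl$ is integral, so $\g_{-d}$ has no zero $\ft$-weight. It is therefore the standard module of $\mathfrak{sp}_{2l}$, with distinct nonzero weights $\pm\mu_1,\dots,\pm\mu_l$. The form \eqref{residual} is $\ft$-invariant, so it is given by $l$ quadratic forms in $c$. Any $l-1$ of them have a common zero $c\neq0$. For this $c$ we have $\dim\bar S\leq2$, and equality holds by Proposition \ref{existence}. Let $\pm\mu$ be the weights of $\bar S$. Since $\dim\ft\geq2$, the isotropic vectors span $\ft$. Choose one with $\mu(\nu)=1$, and a nondegenerate plane $\ft_0\subset\ft$ containing it.

For $f=4A_1$, at least two of the $c_i$ are nonzero. Otherwise $\z=(E_7\oplus\C\sigma)((t))$ and $\rad\omega=(E_7\cap\g_{-3/2})t$. For the orbits $3A_1$ of $E_7$ this space has dimension at most $2$, which would give $\dim\bar S\geq6$.

By Lemma \ref{structure}(2), $\g^2$ contains $\ft$ and the unused simple factors of $\fl$. The element $f^2$ is principal in the sum of these factors. So it is zero, or of type $A_1$, $2A_1$, $A_2+2A_1$ or $A_3$. These types have depths $1,1,2,3$ in $E_8$. In each case the depth is $p-1$, where $\Sl_p$ is a largest unused factor. This factor lies in a single simple ideal of $\g^2$, because $(\ad v)^2$ has rank one for a root vector $v$ of $E_8$. Its component of $f$ and its highest root vector define an untwisted loop datum with $D=p$, which is exact. The next algebra again contains $\ft$ and the unused factors, and the next nilpotent element is again in the list. We repeat this until $f^i=0$.

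We then use regular elements of Cartan subalgebras commuting with $\ft$, one simple ideal at a time, until $\g^i$ is abelian. It still contains $\ft$. Finally we remove the lines of an orthogonal basis of $\ft_0^\perp\subset\g^i$, and then those of $\ft_0$.
\end{proof}

\subsection{Removing the $\beta\gamma$-system}
Fix such a tower. From now on $U$, $Z$, $K$, $K'$, $\abel_-$ and $\boldsymbol\sigma$ refer to its first $r-2$ steps only. Put $\cB=\C[U]^Z$, a polynomial ring. The induction in Theorem \ref{main2}, started at $\ft_0$, gives
\begin{equation}\label{stopped}
V\cong\cB\otimes V^k(\ft_0),\qquad k\pd=\boldsymbol\sigma^R+\bar q^R\quad\text{on }\cB.
\end{equation}
Here $\bar q\in\ft_0\otimes V^k(\ft_0)$ is the universal element. For $v\in\ft_0$, the vector field $v^R$ is the infinitesimal conjugation $(v^Rg_i)g_i^{-1}=\Ad(g_i)v-v$. It commutes with $a^R$ for $a\in\abel_-$, since \eqref{right} is $\ft_0$-equivariant.

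Choose $v_\pm\in S$ with $[\nu,v_\pm]=\pm v_\pm$ and $\omega(v_+,v_-)=1$. Let $\beta=(v_+|q)$ and $\gamma=(v_-|q)$ be the generators of $F(\bar S)$. The vectors $v_\pm$ are orthogonal to $[s_1,\z^1_\half]=[s_1,\g^2_\half]$. So \eqref{chain} gives
$$\beta=\omega\bigl(v_+,(\log g_1)_\half\bigr),\qquad \gamma=\omega\bigl(v_-,(\log g_1)_\half\bigr).$$
These are independent additive characters of $U$, trivial on $K$ and $K'$, with $\nu^R\beta=\beta$ and $\nu^R\gamma=-\gamma$. Let $U_\beta=\{\beta=1\}\subset U$. For any $u_0\in U_\beta$ we have
$$K\backslash U_\beta/K'\cong K\backslash\Ker\beta/u_0K'u_0^{-1},$$
which is again a double coset space of a prounipotent group. Projecting the right translations along $\nu^R$, we obtain vector fields on $U_\beta$:
$$a^{R,\beta}=a^R-(a^R\beta)\,\nu^R\qquad(a\in\abel_-).$$

\begin{theorem}\label{main4}
For every $k\neq0$ there is a $G_+$-equivariant isomorphism $V(\g,f)\cong\C[U_\beta]^Z$ under which $k\pd=\boldsymbol\sigma^{R,\beta}$. Hence
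$$\W^k(\g,f)\cong\C[K\backslash U_\beta/K'].$$
The vector fields $a^{R,\beta}$, $a\in\abel_-$, are the flows of an integrable Hamiltonian hierarchy associated with $\W^k(\g,f)$.
\end{theorem}
\begin{proof}
\emph{The current of $\nu$.} For a graded pair with $\nu\in\fL_0$ and $[\nu,s]=0$, consider the density
$$J=(\nu|q_0)-\tfrac12\omega([\nu,w],w),\qquad\text{where } q_{-\half}=[w,s].$$
It is the value of $(\nu|q_0)$ on $e^{-w}\cdot\nabla$, a connection with no component of degree $-\frac12$. A gauge transformation between two such connections changes $q_0$ by an element of $[\fL_1,s]$. So $J$ is strictly invariant. By \eqref{chain} and the exactness of the later steps, $J\in V$ corresponds to $(\nu|\bar q)$ in \eqref{stopped}. Decomposing $w$ along $\g_\half\oplus S$, we also get
$$J=J_0+\beta\gamma,$$
where $J_0\in\W^k(\g,f)$ is the same density for $(\g,f)$.

For $\phi\in V$ put $\tau_\phi=\{J_\pd-\}_\to\phi$. By Lemma \ref{flow}, $\tau_\phi\nabla_1=[\nabla_1,\phi\nu]$. Apply the infinitesimal gauge transformation $e^{-\varepsilon\phi\nu}$ to the first $r-2$ equations \eqref{chain}. It fixes each $\sigma_i$, conjugates each $g_i$, and adds $\varepsilon k(\pd\phi)\nu$ to $\bar q$. Therefore
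\begin{equation}\label{tau}
\tau_\phi=\phi\,\nu^R\quad\text{on }\cB,\qquad \tau_\phi J=k(\nu|\nu)\pd\phi=0.
\end{equation}

\emph{The isomorphism.} Let $I\subset V$ be the differential ideal generated by $\beta-1$ and $J$. It is the kernel of the differential homomorphism
$$\rho:V=V(\g,f)\otimes F(\bar S)\to V(\g,f),\qquad \beta\mapsto1,\quad\gamma\mapsto-J_0,$$
which is the identity on the first factor and is $G_+$-equivariant.

We compute $V/I$ a second time from \eqref{stopped}. Modulo $J$ and its derivatives, $\bar q=\varrho\nu$ for a differential indeterminate $\varrho$. Modulo $\beta-1$, the element $k\pd^{j+1}\beta$ is then $\pd^j\varrho$ plus a polynomial over $\cB$ in the lower derivatives of $\varrho$. So the remaining relations eliminate all the $\pd^j\varrho$, and the first one gives $\varrho=-\boldsymbol\sigma^R\beta$. Thus
$$V(\g,f)\cong V/I\cong\cB/(\beta-1)=\C[U_\beta]^Z,\qquad k\pd=\boldsymbol\sigma^{R,\beta}.$$
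Taking $G_+$-invariants gives the claim about $\W^k(\g,f)$.

\emph{The flows.} Let $a\in\abel_-$, $H=H_a$ and $\phi=\eta_H\beta=a^R\beta$. We have $\eta_HJ=0$, since $a^R$ acts trivially on $V^k(\ft_0)$. By \eqref{tau}, the derivation $\xi=\eta_H-\tau_\phi$ satisfies $\xi J=0$ and $\xi\beta=\phi(1-\beta)$. It commutes with $\pd$, so it preserves $I$, and it induces $a^{R,\beta}$ on $V/I$.

Integrating by parts, write $H\equiv\rho(H)+(\beta-1)\psi_1+J\psi_2$ modulo $\pd V$. The Leibniz rule gives, modulo $I$,
$$\eta_H\equiv\eta_{\rho(H)}+\{\beta_\pd-\}_\to\psi_1+\tau_{\psi_2}.$$
Evaluating on $\beta$ gives $\psi_2\equiv\phi$. Evaluating on $V(\g,f)$ then gives $\xi\equiv\eta_{\rho(H)}$. So $a^{R,\beta}$ is the flow of $\rho(H_a)\in\W^k(\g,f)$.

Let $H'=H_{a'}$ with $a'\in\abel_-$. In $\Lie(V^{G_+})$ we have $\int\eta_HH'=0$ by Theorem \ref{main3}, and $\int\tau_\phi H'=-\int\phi\,\eta_{H'}J=0$ by skew-symmetry. Hence $\eta_{\rho(H)}\rho(H')=\rho(\xi H')$ lies in $\pd\W^k(\g,f)$. So the functionals $\int\rho(H_a)$ commute.

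\emph{Independence.} Suppose that $a^{R,\beta}$ vanishes on $\cB/(\beta-1)$. The flow of $\nu^R$ commutes with $a^R$ and rescales $\beta$, so $\beta\,a^R=(a^R\beta)\nu^R$ on $\cB$. Applying this to $\gamma$ shows that $\beta$ divides $a^R\beta$. Thus $a^R=\psi\,\nu^R$ with $\psi=a^R\beta/\beta\in\cB$. Since $a^R$ raises weights, $\psi$ has no constant term. So $a^R$ has zero linear part at the origin, and $a=0$ by the last paragraph of the proof of Theorem \ref{main3}. Therefore the functionals $\int\rho(H_a)$ span an infinite dimensional space.
\end{proof}

Theorems \ref{main2}, \ref{main3} and \ref{main4} together prove the statement of Section 1.

\end{document}
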